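\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\per}{\mathcal P_\psi}
\newcommand{\nl}{\mathcal V}
\newcommand{\en}{\mathcal E_\gamma}
\newcommand{\Hn}{\mathcal H^{d-1}}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\title[A direct proof of the minimality of polytopes]{A direct proof of the minimality of polytopes in the crystalline liquid drop model}
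\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini, Cristoferi and Topaloglu proved that a convex polytope whose symmetries act transitively on its facets is, at small mass, the unique minimizer of the sum of its crystalline perimeter and a Riesz energy. We give a short proof, valid in every dimension and for every Riesz exponent, which uses neither the existence of minimizers nor the rigidity theorems of Figalli--Maggi and Figalli--Zhang. Symmetry is needed only to ensure that the Riesz potential of the polytope has the same mean on all facets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $d\geq2$, $\alpha\in(0,d)$ and $\gamma>0$. This note concerns the problem
\begin{equation}\label{eq:min}
\min\bigl\{\en(E)\,:\,E\subset\R^d\text{ of finite perimeter},\ |E|=1\bigr\}
\end{equation}
for the energy
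\begin{equation}\label{eq:energy}
\en(E)\coloneqq\per(E)+\gamma\nl(E)\coloneqq\int_{\partial^*E}\psi(\nu_E)\dd\Hn+\gamma\int_E\int_E\frac{\dd x\dd y}{|x-y|^\alpha},
\end{equation}
where the Wulff shape of the surface tension $\psi$ is a convex polytope $P$. After a rescaling, small values of $\gamma$ correspond to small masses.

For the Euclidean perimeter, \eqref{eq:min} is Gamow's liquid drop model, and balls are the only solutions when $\gamma$ is small \cite{KM,Ju,FFMMM}. Choksi, Neumayer and Topaloglu \cite{CNT} introduced the anisotropic version. They showed that a smooth, uniformly convex Wulff shape other than a ball is not even critical (for $\alpha<d-\frac13$), whereas the square is a minimizer for small $\gamma$. Bonacini, Cristoferi and Topaloglu \cite[Theorems~2.5 and~5.3]{BCT} extended the second result to all polytopes in which any facet can be carried to any other by a symmetry.

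The proof in \cite{BCT} starts from the existence of a minimizer \cite{CNT}. The rigidity theorems of Figalli and Maggi \cite{FM} and of Figalli and Zhang \cite{FZ} then show that this minimizer is a polytope with facets parallel to those of $P$. On such polytopes the variation of $\nl$ is bounded quadratically by moving the facets one after another, and the quantitative Wulff inequality \cite{FMP} concludes the argument.

Of these ingredients we keep only the last, which holds for every Wulff shape and does not involve the Riesz energy. We prove directly that
\begin{equation}\label{eq:goal}
|\nl(E)-\nl(P)|\leq C\bigl(\per(E)-\per(P)\bigr)\qquad\text{whenever }|E|=|P|=1.
\end{equation}
To this end we cut $P$ into the pyramids over its facets, and dilate each pyramid until its volume equals that of $E$ in the corresponding cone. Let $Q$ be the union of the dilated pyramids. For $E$ close to $P$ we establish two estimates.
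\begin{itemize}\setlength\itemsep{.5em}
\item A quadratic bound, $|\nl(Q)-\nl(P)|\leq C|E\triangle P|^2$, which comes from the homogeneity of the kernel (Lemma~\ref{lem:quadratic}).
\item A linear bound, $|E\triangle Q|\leq C\bigl(\per(E)-\per(P)+|E\triangle P|^2\bigr)$, which comes from the divergence theorem, the Wulff inequality on slices and the Sobolev inequality (Main Lemma).
\end{itemize}
Since $\nl$ is Lipschitz continuous in $L^1$ and \cite{FMP} controls $|E\triangle P|^2$, these two bounds give \eqref{eq:goal}.

The closest precedent for the linear bound is \cite[Theorem~1.4]{FZ}, a sharper inequality that Figalli and Zhang deduce from their rigidity theorem. We use no result of \cite{FZ}, but we borrow three ideas from it: matching volumes cone by cone, slicing parallel to a facet, and treating separately the mostly full and the mostly empty slices. The simplification comes from accepting an error of order $|E\triangle P|^2$. The cones can then stay fixed, and $Q$ need not be convex, so we never have to follow the changing combinatorics of a perturbed polytope. A single use of the Sobolev inequality replaces the uniform closeness of almost minimizers to $P$. The boundary integral that we estimate is a weighted form of the oscillation index of Fusco and Julin \cite{FJ}; see \cite{Neu,DeM} for its anisotropic and crystalline versions. A direct comparison in the spirit of \eqref{eq:goal} was used by Julin \cite{Ju} for the ball and the Coulomb kernel.

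\subsection*{Structure of the paper}
Section~\ref{sec:main} fixes the notation and states the theorem and the two bounds. The bounds are proved in Sections~\ref{sec:quadratic} and~\ref{sec:linear}, and are combined in Section~\ref{sec:proof}.

\section{Definitions and main results}\label{sec:main}

\subsection{The energy functional}
Throughout, $P\subset\R^d$ is a bounded, open, convex polytope with $0\in P$ and $|P|=1$. The surface tension with Wulff shape $P$ is $\psi(\nu)=\sup_{x\in P}x\cdot\nu$. The letter $C$ denotes positive constants that depend only on $P$ and $\alpha$. We write
\[
\delta(E)\coloneqq\per(E)-\per(P),\qquad v_E(x)\coloneqq\int_E\frac{\dd y}{|x-y|^\alpha}
\]
for the deficit and the Riesz potential of $E$. A \emph{polyhedral set} is the interior of a finite union of compact convex polytopes.

We use two isoperimetric inequalities. The first is the \emph{Wulff inequality} \cite[Chapter~20]{Ma}: if $K\subset\R^k$ is bounded, open and convex, and $A\subset\R^k$ is a nonempty polyhedral set with outer normal $\eta$, then
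\begin{equation}\label{eq:wulff}
\int_{\partial A}\sup_{y\in K}\,(y\cdot\eta)\dd\mathcal H^{k-1}\geq k|K|^{\frac1k}|A|^{1-\frac1k}.
\end{equation}
Translating $K$ changes neither side, and the case $k=1$ is immediate. The second is its quantitative form, due to Figalli, Maggi and Pratelli \cite[Theorem~1.1]{FMP}: there is $\bar c>0$ such that every set of finite perimeter $E\subset\R^d$ with $|E|=1$ satisfies
\begin{equation}\label{eq:fmp}
\delta(E)\geq\bar c\min_{x\in\R^d}|E\triangle(x+P)|^2.
\end{equation}

\subsection{Critical polytopes, and their variations}
Let $F_1,\dots,F_n$ be the relatively open facets of $P$, where $F_i$ has outer unit normal $\nu_i$ and lies in the hyperplane $\{x\cdot\nu_i=h_i\}$.

\begin{definition}
The polytope $P$ is \emph{critical} if there is $\lambda\in\R$ such that
\begin{equation}\label{eq:critical}
\int_{F_i}v_P\dd\Hn=\lambda\,\Hn(F_i)\qquad\text{for }i=1,\dots,n.
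\end{equation}
\end{definition}

This is the first order condition introduced, for $d=2$, in \cite[Remark~2.6]{BCT}.

\begin{remark}\label{rmk:symmetric}
If an isometry $S$ satisfies $S(P)=P$ and $S(F_i)=F_j$, then $v_P\circ S=v_P$, so $v_P$ has the same mean on $F_i$ and on $F_j$. Hence $P$ is critical whenever its symmetries act transitively on its facets, which is the hypothesis of \cite[Theorem~5.3]{BCT}. The polygons of \cite[Theorem~2.5]{BCT}, which are symmetric about each angle bisector, are a special case: the reflection in a bisector exchanges two consecutive sides.
\end{remark}

Define the gauge of $P$, and the cone and the pyramid over $F_i$, by
\[
\rho(x)\coloneqq\max_i\frac{x\cdot\nu_i}{h_i},\qquad\Gamma_i\coloneqq\{ty\,:\,t>0,\ y\in F_i\},\qquad P_i\coloneqq P\cap\Gamma_i .
\]
Thus $P=\{\rho<1\}$ and $\rho=t$ on $tF_i$. The cones partition $\R^d$ up to a null set, and
\begin{equation}\label{eq:polar}
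\int_{\Gamma_i}f\dd x=h_i\int_0^\infty t^{d-1}\int_{F_i}f(ty)\dd\Hn(y)\dd t,\qquad h_i\Hn(F_i)=d|P_i|.
\end{equation}
The variations of $P$ that we need are the sets
\[
P[\br]\coloneqq\bigcup_{i=1}^n r_iP_i,\qquad\br=(r_1,\dots,r_n)\in[0,\infty)^n .
\]
For $\one=(1,\dots,1)$ we have $P[\one]=P$ up to a null set. To a set $E$ with $|E|=1$ we attach the vector $\br=\br(E)$ determined by $|r_iP_i|=|E\cap\Gamma_i|$ for all $i$. It satisfies
\begin{equation}\label{eq:r}
|P[\br]|=1,\qquad|r_i-1|\leq|r_i^d-1|\leq\frac{|E\triangle P|}{|P_i|}.
\end{equation}

\subsection{Main results}
By Remark~\ref{rmk:symmetric}, the following statement contains both minimality theorems of \cite{BCT}.

\begin{theorem}[Minimality of critical polytopes]\label{thm:main}
Let $d\geq2$, $\alpha\in(0,d)$, and let $P$ be critical. There is $\bar\gamma>0$, depending only on $P$ and $\alpha$, such that
\begin{equation}\label{eq:main}
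|\nl(E)-\nl(P)|\leq\delta(E)/\bar\gamma
\end{equation}
for every set of finite perimeter $E$ with $|E|=1$. For $0<\gamma<\bar\gamma$, the solutions of \eqref{eq:min} are, up to null sets, exactly the translates of $P$.
\end{theorem}

The theorem rests on the next two estimates. The first is the counterpart, for the sets $P[\br]$, of the quadratic bound of \cite{BCT}. The second holds whether or not $P$ is critical.

\begin{lemma}[Quadratic bound]\label{lem:quadratic}
If $P$ is critical, $\br\in[\frac12,\frac32]^n$ and $|P[\br]|=1$, then
\[
|\nl(P[\br])-\nl(P)|\leq C|\br-\one|^2 .
\]
\end{lemma}

\begin{mainlemma}[Linear bound]
There is $\e_0>0$, depending only on $P$, with the following property. If $E$ is a polyhedral set with $|E|=1$ and $|E\triangle P|\leq\e_0$, then $\br=\br(E)\in[\frac12,\frac32]^n$ and
\[
|E\triangle P[\br]|\leq C\bigl(\delta(E)+|E\triangle P|^2\bigr).
\]
\end{mainlemma}

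\begin{remark}
In the plane, \eqref{eq:critical} is also necessary for minimality \cite[Remark~2.6]{BCT}. The polygons that solve \eqref{eq:min} for small $\gamma$ are therefore exactly the critical ones. They need not be symmetric, since every triangle is critical \cite{BCT2}.
\end{remark}

\section{Proof of the quadratic bound}\label{sec:quadratic}

We begin with standard facts about sets $A,B$ of finite measure. The integral defining $v_A(x)$ can only increase if $A$ is replaced by the ball of the same volume centered at $x$. Hence $\|v_A\|_\infty\leq C|A|^{1-\alpha/d}$. It follows that $\|v_A-v_B\|_\infty\leq C|A\triangle B|^{1-\alpha/d}$ and, taking for $B$ a translate of $A$, that $v_A$ is continuous. The symmetry of the kernel gives
\begin{equation}\label{eq:difference}
\nl(A)-\nl(B)=\int_{\R^d}(v_A+v_B)(\chi_A-\chi_B)\dd x,
\end{equation}
and in particular
\begin{equation}\label{eq:lipschitz}
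|\nl(A)-\nl(B)|\leq C|A\triangle B|\qquad\text{if }|A|=|B|=1.
\end{equation}

The self-interaction of a facet is infinite when $\alpha\geq d-1$, but distinct facets always have finite interaction.

\begin{lemma}\label{lem:facets}
For $i\neq j$ and $t\in[\frac13,3]$,
\[
k_{ij}(t)\coloneqq\int_{F_i}\int_{F_j}\frac{\dd\Hn(z)\dd\Hn(y)}{|y-tz|^\alpha}\leq C.
\]
\end{lemma}

\begin{proof}
If the facets are parallel, then $\nu_j=-\nu_i$ and $|y-tz|\geq h_i$. Otherwise choose a unit vector $e\perp\nu_j$ with $e\cdot\nu_i\neq0$, and decompose $F_j$ into segments $\{z_0+se:s\in L\}$. For each segment, the affine map $(y,s)\mapsto y-t(z_0+se)$ is injective on $F_i\times L$, has Jacobian $t|e\cdot\nu_i|$, and takes values in the ball $B_R$ with $R=4\diam P$. The integral over $F_i\times L$ is therefore at most $3|e\cdot\nu_i|^{-1}\int_{B_R}|x|^{-\alpha}\dd x<\infty$. Fubini's theorem completes the proof.
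\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
Let $\Phi(\br)\coloneqq\nl(P[\br])$ for $\br\in[\frac12,\frac32]^n$. The function $(\br,x)\mapsto v_{P[\br]}(x)$ is continuous. By \eqref{eq:difference} and \eqref{eq:polar}, $\Phi$ is thus of class $C^1$, with
\[
\partial_i\Phi(\br)=2h_ir_i^{d-1}\int_{F_i}v_{P[\br]}(r_iy)\dd\Hn(y)=2h_ir_i^{2d-1-\alpha}\int_{F_i}v_{P[\bs]}\dd\Hn,\qquad\bs\coloneqq\frac{\br}{r_i}.
\]
The second equality is the scaling of the potential. Its advantage is that $s_i=1$, so that $P[\bs]$ and $P$ differ only in the cones $\Gamma_j$ with $j\neq i$. By \eqref{eq:polar} and Lemma~\ref{lem:facets},
\[
\int_{F_i}(v_{P[\bs]}-v_P)\dd\Hn=\sum_{j\neq i}h_j\int_1^{s_j}t^{d-1}k_{ij}(t)\dd t=O(|\br-\one|).
\]
Together with \eqref{eq:critical}, this gives $\partial_i\Phi(\br)=2d\lambda|P_i|+O(|\br-\one|)$. Integrating along the segment from $\one$ to $\br$, we obtain
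\[
\Phi(\br)-\Phi(\one)=2d\lambda\sum_i|P_i|(r_i-1)+O(|\br-\one|^2)=2\lambda\sum_i|P_i|(r_i^d-1)+O(|\br-\one|^2).
\]
The last sum equals $|P[\br]|-|P|=0$.
\end{proof}

\section{Proof of the linear bound}\label{sec:linear}

\begin{proof}[Proof of the Main Lemma]
Put $\e\coloneqq|E\triangle P|$ and $Q\coloneqq P[\br]$. We take $\e_0\leq\frac12\min_i|P_i|$, so that $\br\in[\frac12,\frac32]^n$ by \eqref{eq:r}. Set
\[
w\coloneqq\min\{|\rho-1|,1\},\qquad\Lambda\coloneqq\delta(E)+\int_{E\triangle P}w\dd x .
\]
Both terms of $\Lambda$ are nonnegative and finite. We show in Steps 1--3 that $|E\triangle Q|\leq C\Lambda$, and in Step 4 that $\Lambda\leq C(\delta(E)+\e^2)$.

\medskip\noindent\textit{Step 1: a bound on the boundary.}
Let $\nu$ be the outer normal of $E$, and let $\hat x\coloneqq x/\rho(x)\in\partial P$. On $\partial E$ define
\[
g\coloneqq\psi(\nu)-\hat x\cdot\nu=\sup_{y\in\overline P}\,(y-\hat x)\cdot\nu\geq0 .
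\]
Consider the Lipschitz vector field $X\coloneqq(2-\rho)_+\,x=(1-w^2)\,\hat x$. Since $x\cdot\nabla\rho=\rho$, its divergence is $2d-(d+1)\rho$ where $\rho<2$, and $0$ where $\rho>2$. Hence
\[
|\dive X-(d-1)|\leq(d+1)\,w .
\]
On $\partial P$ we have $X\cdot\nu_P=\psi(\nu_P)$, so $\per(P)=\int_P\dive X\dd x$. The divergence theorem and $|E|=|P|$ now give
\[
\int_{\partial E}\bigl(\psi(\nu)-X\cdot\nu\bigr)\dd\Hn=\delta(E)-\int_{\R^d}\bigl(\dive X-(d-1)\bigr)(\chi_E-\chi_P)\dd x\leq(d+1)\Lambda .
\]
The integrand on the left equals $w^2\psi(\nu)+(1-w^2)g$, and $\psi$ has a positive minimum on the unit sphere. With $I\coloneqq(\frac12,\frac32)$, we conclude that
\begin{equation}\label{eq:boundary}
\int_{\partial E}w^2\dd\Hn+\int_{\partial E\cap\{\rho\in I\}}g\dd\Hn\leq C\Lambda .
\end{equation}

\medskip\noindent\textit{Step 2: slices.}
Fix $i$, write $F,\Gamma,h$ for $F_i,\Gamma_i,h_i$, and let $a\coloneqq\Hn(F)$. The fraction of $tF$ occupied by $E$ is
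\[
m(t)\coloneqq\frac{\Hn(E\cap tF)}{a\,t^{d-1}}\in[0,1].
\]
We discard the finitely many levels $t$ at which the hyperplane of $tF$ contains a vertex of $E$. We claim that $m$ is mostly close to $0$ or $1$, and is almost nonincreasing:
\begin{equation}\label{eq:slices}
\int_Im(1-m)\dd t\leq C\Lambda,\qquad\quad m(t)-m(s)\leq C\Lambda\quad\text{for }s<t\text{ in }I.
\end{equation}

For the first inequality, suppose that $A\coloneqq E\cap tF$ is nonempty. Let $\partial A$ and $\eta$ be its boundary and outer normal within its hyperplane, and put
\[
g_F\coloneqq\sup_{y\in F}\,(y-\hat x)\cdot\eta\qquad\text{on }\partial A .
\]
On $A$ the field $\hat x=x/t$ has tangential divergence $(d-1)/t$. By the divergence theorem and \eqref{eq:wulff}, applied with $k=d-1$ and $K$ a translate of $F$,
\[
\int_{\partial A}g_F\dd\mathcal H^{d-2}\geq(d-1)\,a\,t^{d-2}\bigl(m^{1-\frac1{d-1}}-m\bigr)\geq a\,t^{d-2}\,m(1-m).
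\]
Here we used $(d-1)(m^{-1/(d-1)}-1)\geq\log(1/m)\geq1-m$. On the part of $\partial A$ that lies in the relative boundary of $tF$, the vector $\eta$ is an outer normal of $F$ at $\hat x$, so $g_F=0$. The rest of $\partial A$ is $\partial E\cap tF$. There $\eta=\nu'/|\nu'|$, where $\nu'$ is the component of $\nu$ parallel to $F$. Since $y-\hat x$ is parallel to $F$ for $y\in F$, we have $g\geq|\nu'|\,g_F$ on that part. The coarea formula on $\partial E$ therefore yields
\[
\int_{\partial E\cap\Gamma\cap\{\rho\in I\}}g\dd\Hn\geq h\int_I\int_{\partial E\cap tF}g_F\dd\mathcal H^{d-2}\dd t\geq ha\int_It^{d-2}m(1-m)\dd t,
\]
and the first inequality in \eqref{eq:slices} follows from \eqref{eq:boundary}.

For the second, note that the field $x/\rho^d$ is divergence free in $\Gamma$ and tangent to $\partial\Gamma$. Its flux through $E\cap tF$ is $ha\,m(t)$. We apply the divergence theorem on $E\cap\Gamma\cap\{s<\rho<t\}$ and use $-\hat x\cdot\nu\leq g$ to find
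\[
ha\bigl(m(t)-m(s)\bigr)=-\int_{\partial E\cap\Gamma\cap\{s<\rho<t\}}\frac{\hat x\cdot\nu}{\rho^{d-1}}\dd\Hn\leq2^{d-1}\int_{\partial E\cap\{\rho\in I\}}g\dd\Hn\leq C\Lambda .
\]

\medskip\noindent\textit{Step 3: comparison with $Q$.}
We claim that
\begin{equation}\label{eq:EQ}
|E\triangle Q|\leq C\Lambda .
\end{equation}
As $|E\triangle Q|\leq2$, we may assume that $\Lambda$ is so small that \eqref{eq:slices} gives $m(t)-m(s)\leq\frac12$ for $s<t$ in $I$. Then either $m\geq\frac14$ on $(\frac12,r_i)$, or $m\leq\frac34$ on $(r_i,\frac32)$. By the first inequality in \eqref{eq:slices}, we have accordingly
\[
\int_{1/2}^{r_i}(1-m)\dd t\leq C\Lambda\qquad\text{or}\qquad\int_{r_i}^{3/2}m\dd t\leq C\Lambda .
\]
In view of \eqref{eq:polar}, one of the sets $Q\setminus E$ and $E\setminus Q$ thus has measure at most $C\Lambda$ in $\Gamma\cap\{\rho\in I\}$. Outside $\{\rho\in I\}$, the set $E\triangle Q$ agrees almost everywhere with $E\triangle P$, and $w\geq\frac12$, so this part has measure at most $2\Lambda$. Hence one of $|(Q\setminus E)\cap\Gamma|$ and $|(E\setminus Q)\cap\Gamma|$ is at most $C\Lambda$. These two numbers are equal, by the choice of $r_i$. Summing over the cones gives \eqref{eq:EQ}.

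\medskip\noindent\textit{Step 4: absorption.}
Let $u\coloneqq w^2(\chi_E-\chi_P)\in BV(\R^d)$. Since $w=0$ on $\partial P$ and $|\nabla(w^2)|\leq Cw$, estimate \eqref{eq:boundary} gives
\[
|Du|(\R^d)\leq\int_{\partial E}w^2\dd\Hn+C\int_{E\triangle P}w\dd x\leq C\Lambda .
\]
By H\"older's inequality and the Sobolev inequality $\|u\|_{L^{d/(d-1)}}\leq C|Du|(\R^d)$,
\begin{equation}\label{eq:sobolev}
\int_{E\triangle P}w^2\dd x\leq\e^{1/d}\|u\|_{L^{d/(d-1)}}\leq C\e^{1/d}\Lambda .
\end{equation}
Now $E\triangle P\subset(P\triangle Q)\cup(E\triangle Q)$. By \eqref{eq:r}, the set $P\triangle Q$ has measure at most $C\e$, and $w\leq C\e$ almost everywhere on it. On the rest of $E\triangle P$ we use the Cauchy--Schwarz inequality, \eqref{eq:EQ} and \eqref{eq:sobolev}:
\[
\Lambda-\delta(E)=\int_{E\triangle P}w\dd x\leq C\e^2+|E\triangle Q|^{1/2}\Bigl(\int_{E\triangle P}w^2\dd x\Bigr)^{1/2}\leq C\e^2+C\e^{\frac1{2d}}\Lambda .
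\]
For $\e_0$ small enough the last term is at most $\Lambda/2$. Thus $\Lambda\leq2\delta(E)+C\e^2$, and \eqref{eq:EQ} finishes the proof.
\end{proof}

\section{Proof of the theorem in Section~\ref{sec:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:main} for polyhedral sets. Indeed, a set of finite perimeter with $|E|=1$ is the $L^1$ limit of polyhedral sets $E_k$ whose Euclidean perimeters converge to that of $E$, and then $\per(E_k)\to\per(E)$ by Reshetnyak's continuity theorem \cite[Chapters~13 and~20]{Ma}. After dilations with ratios tending to $1$ we may assume that $|E_k|=1$, and $\nl(E_k)\to\nl(E)$ by \eqref{eq:lipschitz}.

Let $E$ be polyhedral with $|E|=1$. Both sides of \eqref{eq:main} are invariant under translations of $E$, so by \eqref{eq:fmp} we may assume that $\e\coloneqq|E\triangle P|$ satisfies $\bar c\,\e^2\leq\delta(E)$. If $\e>\e_0$, then \eqref{eq:lipschitz} gives
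\[
|\nl(E)-\nl(P)|\leq C\e\leq C\e^2/\e_0\leq C\delta(E).
\]
If $\e\leq\e_0$, let $Q\coloneqq P[\br(E)]$. By \eqref{eq:lipschitz}, Lemma~\ref{lem:quadratic}, \eqref{eq:r} and the Main Lemma,
\begin{align*}
|\nl(E)-\nl(P)|&\leq|\nl(E)-\nl(Q)|+|\nl(Q)-\nl(P)|\\
&\leq C|E\triangle Q|+C\e^2\leq C\bigl(\delta(E)+\e^2\bigr)\leq C\delta(E).
\end{align*}
This proves \eqref{eq:main}. Finally, for $0<\gamma<\bar\gamma$ and any competitor $E$ in \eqref{eq:min}, inequalities \eqref{eq:main} and \eqref{eq:fmp} give
\[
\en(E)-\en(P)\geq\Bigl(1-\frac\gamma{\bar\gamma}\Bigr)\delta(E)\geq\bar c\Bigl(1-\frac\gamma{\bar\gamma}\Bigr)\min_{x\in\R^d}|E\triangle(x+P)|^2 .
\]
Hence the translates of $P$ solve \eqref{eq:min}, and every solution agrees with one of them up to a null set.
\end{proof}

\end{document}
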